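\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ox}{\otimes}
\newcommand{\Lox}{\otimes^{\mathrm L}}
\newcommand{\GZ}{\Gamma(X,\underline{\mathbb Z})}
\newcommand{\p}{\mathfrak p}

\title[Derived Picard groups by restriction to the center]{Derived Picard groups of Azumaya algebras by restriction to the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Negron's description of the derived Picard group of an Azumaya algebra. A tilting complex still has no positive self-extensions after restriction of scalars to the center. Gaussian elimination then shows that it is a shifted free module on a neighborhood of each point of the spectrum. This replaces the theory of tilting complexes over noncommutative local rings, and the inductive passage from stalks to open sets, used in earlier proofs.
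\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $k$. Algebras are flat $k$-algebras, and all bimodules and automorphisms are taken over $k$.

The derived Picard group $\DPic(A)$ of an algebra $A$ consists of the complexes of $A$-bimodules which are invertible under the derived tensor product. The purpose of this note is to give a short proof of the following result of Negron~\cite[Theorem 1.1]{negron}.

\begin{theorem}[\ref{thm:main}]\label{thm:intro}
If $A$ is an Azumaya algebra over a commutative algebra $R$, and $X=\Spec(R)$, then
\[
\DPic(A)\cong\big(\GZ\times\Pic(X)\big)\rtimes_\alpha\Aut(X)_{[A]}
\]
for a $2$-cocycle $\alpha$ with values in $\Pic(X)$.
\end{theorem}

The group $\GZ$ consists of the locally constant functions $X\to\mathbb Z$. The group $\Aut(X)_{[A]}$ consists of the automorphisms fixing the Brauer class of $A$, and it acts by pushforward. We do not assume that $R$ is Noetherian, or that $X$ has finitely many components. When $A=R$ the cocycle is trivial (Corollary~\ref{cor:comm}), and one obtains Negron's extension of results of Yekutieli and Rouquier--Zimmermann~\cite{yek99,rz}.

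The substance of the theorem is that every tilting complex $T$ is a locally constant shift of an invertible bimodule. Negron proves this along the lines of Yekutieli's argument for commutative rings~\cite[Theorem 1.9]{yek10}. One first shows that the localization of $T$ at a prime $\p$ is again a tilting complex. One then uses that $A_\p$ is a noncommutative local ring, and applies the classification of tilting complexes over such rings. Finally one returns from stalks to open sets, by showing that the top cohomology is finitely presented, splitting it off, and inducting. Wu and Zhu~\cite{wuzhu} take the same three steps with one-sided complexes, for a larger class of algebras. Antieau's related theorem on Brauer classes~\cite{antieau} rests instead on To\"en's computation of the derived Brauer group.

We use none of these steps. The classical identity
\[
A\ox_R\Hom_A(U,V)\cong\Hom_R(U,V)
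\]
shows that $T$, viewed only as a complex of $R$-modules, has no positive self-extensions. This removes the noncommutative ring from the problem. Near any point of $X$, a free model of $T$ of least total rank must then lie in a single degree. Since the model is chosen over an open set, the local constancy of the shift and the projectivity of the cohomology come with it. The proof draws only on Morita theory, basic commutative and homological algebra, and the perfectness of tilting complexes, which is also the starting point of~\cite{negron,wuzhu}.

The ingredients have their own history. The identity above comes from the description of bimodules due to Auslander and Goldman~\cite{ag}, which Kahn and Levine used to compare Ext groups over $A$ and $R$~\cite[Appendix A]{kl}. Minimal models on Zariski neighborhoods are standard. They occur in the treatment in~\cite[More on Algebra]{stacks} of the invertible objects of $D(R)$, whose classification is due to Fausk~\cite{fausk}. Mapping one end of a minimal complex to the other is the familiar reason that tilting complexes over a local ring are trivial ({\it cf.}~\cite[Theorem 2.11]{rz} and~\cite{ringel}). Our contribution is to apply these arguments after restriction to the center. The remaining, underived, part of the proof follows Fr\"ohlich~\cite{frohlich} and Negron, and we include it in full.

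\subsection{Organization of the paper}
We fix notation and state the facts we need in Section~\ref{sect:bg}. The new argument is in Section~\ref{sect:tilt}. Section~\ref{sect:brauer} classifies invertible bimodules, and Section~\ref{sect:dpic} computes the group law.

\section{Background}\label{sect:bg}

\subsection{Notations}
Modules are left modules unless stated otherwise, and $\ox=\ox_k$. We write $D(A)$ for the unbounded derived category and $\Sigma$ for the shift, so that $(\Sigma U)^i=U^{i+1}$. The letter $R$ always denotes a commutative algebra, with $X=\Spec(R)$, and we regard $\Pic(X)$ as the group of invertible $R$-modules. For $s\in R$ we put $U_s=R[s^{-1}]\ox_RU$. When $U$ is a bimodule, localizations and supports refer to the \emph{left} action of $R$.

We identify $\Aut(X)$ with $\Aut(R)$ by letting $\phi(r)$ be the pullback of $r$ along $\phi^{-1}$. The pushforward $\phi_*U$ of an $R$-module or $R$-algebra is then $U$, with $r$ acting as $\phi^{-1}(r)$.

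\subsection{Bimodules}\label{sect:bimod}
An $(A,B)$-bimodule $M$ is {\it invertible} if there are bimodule isomorphisms $M\ox_BM^{-1}\cong A$ and $M^{-1}\ox_AM\cong B$ for some $(B,A)$-bimodule $M^{-1}$. If $A$ and $B$ are $R$-algebras, we call $M$ {\it $R$-central} when the two actions of $R$ agree.

We use Morita's theorems in the following form~\cite[Ch.~II]{bass}. A {\it progenerator} is a finitely generated projective generator. A right $B$-progenerator $V$, with endomorphism ring $C$, is an invertible $(C,B)$-bimodule with inverse $\Hom_B(V,B)$, and $V\ox_B-$ and $\Hom_C(V,-)$ are inverse equivalences. Conversely, an invertible $(A,B)$-bimodule $M$ is an $A$-progenerator with $\End_A(M)=B^{op}$. The progenerators over $R$ are the faithful finitely generated projective modules, and they are faithfully flat.

\subsection{The derived Picard group}\label{sect:dpg}
An object $T$ of $D^b(A\ox B^{op})$ is a {\it tilting complex} if, for some $T^\vee$ in $D^b(B\ox A^{op})$, we have $T\Lox_BT^\vee\cong A$ and $T^\vee\Lox_AT\cong B$ in the derived categories of bimodules. For $B=A$, their isomorphism classes form the group $\DPic(A)$.

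The equivalence $T\Lox_B-:D(B)\to D(A)$ sends $B$ to $T$. Hence
\begin{equation}\label{eq:rigid}
\Hom_{D(A)}(T,\Sigma^iT)=0\quad\text{for }i\ne0,
\end{equation}
and $T$ is compact in $D(A)$. Over any ring the compact objects are the {\it perfect} complexes, that is, those isomorphic to bounded complexes of finitely generated projectives~\cite{rickard},~\cite[\S5.3]{keller}. So $T$ is perfect over $A$.

\subsection{Azumaya algebras}
An $R$-algebra $A$ is {\it Azumaya} if it is an $R$-progenerator and the natural map $A\ox_RA^{op}\to\End_R(A)$ is bijective. Thus $R$-central $A$-bimodules are the same as $\End_R(A)$-modules, and Morita's theorem gives inverse equivalences
\begin{equation}\label{eq:morita}
L\mapsto A\ox_RL,\qquad E\mapsto E^A=\{x\in E: ax=xa\text{ for all }a\in A\}
\end{equation}
between $R$-modules and $R$-central $A$-bimodules. The first functor takes $\ox_R$ to $\ox_A$. Taking $L=R$ shows that $R$ is the center of $A$.

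Two Azumaya algebras have the same {\it Brauer class}, written $[A]=[B]$, if $A\ox_R\End_R(V)\cong B\ox_R\End_R(W)$ as $R$-algebras for some $R$-progenerators $V$ and $W$. From now on $A$ is an Azumaya algebra over $R$.

\section{Tilting complexes as shifted bimodules}\label{sect:tilt}

\subsection{Locally constant shifts}
A function $n\in\GZ$ takes finitely many values. Let $e_i\in R$ be the idempotent with support $n^{-1}(i)$. Following~\cite{negron}, for a complex $U$ of $R$-modules or of $(A,B)$-bimodules we set
\[
\Sigma^nU=\bigoplus_i\Sigma^i(e_iU).
\]
We have $\Sigma^m\Sigma^n\cong\Sigma^{m+n}$, and $\Sigma^n\cong(\Sigma^nA)\Lox_A-$ on complexes of bimodules. So $\Sigma^nA$ is a tilting complex with inverse $\Sigma^{-n}A$, and $\Sigma^n$ preserves tilting complexes. The aim of this section is the following.

\begin{proposition}\label{prop:shift}
Let $B$ be any algebra and let $T\in D^b(A\ox B^{op})$ be a tilting complex. There are $n\in\GZ$ and an invertible $(A,B)$-bimodule $M$ with $T\cong\Sigma^nM$. Both $n$ and the isomorphism class of $M$ are determined by $T$.
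\end{proposition}

\subsection{The proof of Proposition~\ref{prop:shift}}
The first lemma moves the problem to $R$, and the second solves it there.

\begin{lemma}\label{lem:hom}
For $A$-modules $U$ and $V$, the natural map
\[
A\ox_R\Hom_A(U,V)\to\Hom_R(U,V),\qquad a\ox g\mapsto ag,
\]
is bijective. In particular, an $A$-module which is projective over $R$ is projective over $A$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:morita} to $E=\Hom_R(U,V)$, with $(agb)(u)=ag(bu)$, for which $E^A=\Hom_A(U,V)$. Since $A$ is faithfully flat over $R$, the exactness of $\Hom_R(U,-)$ then implies that of $\Hom_A(U,-)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $P$ be a bounded complex of finitely generated projective $R$-modules with $H^i\Hom_R(P,P)=0$ for all $i>0$. For each $\p\in X$ there is $s\notin\p$ such that $P_s$ is isomorphic in $D(R_s)$ to a finite free module placed in a single degree.
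\end{lemma}

\begin{proof}
Consider pairs $(s,Q)$, where $s\notin\p$ and $Q$ is a bounded complex of finite free $R_s$-modules isomorphic to $P_s$ in $D(R_s)$. Such pairs exist because the terms of $P$ are locally free. Choose one for which $Q$ has least total rank, and choose bases for its terms.

All matrix entries of the differential $d$ lie in $\p R_s$. Otherwise there are basis vectors $x$ and $y$ such that the coefficient of $y$ in $dx$ becomes a unit on a smaller principal neighborhood of $\p$. There we may replace $y$ by $dx$ in the basis. Dividing by the acyclic subcomplex spanned by $x$ and $dx$ gives a pair of smaller total rank.

Suppose that the first and last nonzero terms of $Q$ are $Q^a$ and $Q^b$, with $a<b$. Any linear map $g:Q^a\to Q^b$ is a cocycle of degree $b-a$ in $\Hom_{R_s}(Q,Q)$, because $Q^{a-1}=Q^{b+1}=0$. Since
\[
H^{b-a}\Hom_{R_s}(Q,Q)\cong\big(H^{b-a}\Hom_R(P,P)\big)_s=0,
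\]
we have $g=dh\pm hd$ for some $h$. So all entries of $g$ lie in $\p R_s$. This is absurd, as we may choose $g$ with an entry equal to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Represent $T$ in $D(A)$ by a bounded complex $P$ of finitely generated projective $A$-modules. Its terms are also finitely generated projective over $R$. By Lemma~\ref{lem:hom}, the flatness of $A$ over $R$, and~\eqref{eq:rigid},
\[
H^i\Hom_R(P,P)\cong A\ox_RH^i\Hom_A(P,P)=0\quad\text{for }i>0.
\]
By Lemma~\ref{lem:gauss}, each point of $X$ has a neighborhood $\Spec(R_s)$ on which $H^\bullet(T)_s$ is finite free and lies in one degree. It is nonzero, since $T_s\Lox_BT^\vee\cong A_s\ne0$. Calling this degree $-n$ therefore defines a locally constant function $n$ on $X$.

The tilting complex $\Sigma^{-n}T$ has cohomology only in degree $0$. By truncation it is isomorphic in $D^b(A\ox B^{op})$ to the bimodule $M=\bigoplus_iH^i(T)$. As $M$ is finite free on an open cover of $X$, it is projective over $R$, and hence over $A$ by Lemma~\ref{lem:hom}. Let $M^\vee$ be an inverse of the tilting complex $M$. The equivalence $M\Lox_B-$ gives
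\[
H^i(M^\vee)=\Hom_{D(B)}(B,\Sigma^iM^\vee)\cong\Hom_{D(A)}(M,\Sigma^iA)=0\quad\text{for }i\neq0,
\]
so we may take $M^\vee$ to be a bimodule too. Applying $H^0$ to $M\Lox_BM^\vee\cong A$ and $M^\vee\Lox_AM\cong B$ shows that $M$ is invertible.

For uniqueness, note that any invertible $M$ is a progenerator over $A$, hence over $R$, and so has support $X$. Thus $T\cong\Sigma^nM$ forces $M\cong\bigoplus_iH^i(T)$, and forces $n^{-1}(i)$ to be the support of $H^{-i}(T)$.
\end{proof}

\section{Invertible bimodules and the Brauer group}\label{sect:brauer}

Lemma~\ref{lem:hom} also yields the well known interpretation of Brauer classes in terms of bimodules.

\begin{lemma}\label{lem:brauer}
An Azumaya $R$-algebra $B$ satisfies $[A]=[B]$ exactly when there is an $R$-central invertible $(A,B)$-bimodule.
\end{lemma}

\begin{proof}
Such a bimodule $M$ is an $R$-progenerator, and Lemma~\ref{lem:hom} with $U=V=M$ gives an $R$-algebra isomorphism $A\ox_RB^{op}\cong\End_R(M)$. Tensoring with $B$ gives $A\ox_R\End_R(B)\cong B\ox_R\End_R(M)$.

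Conversely, let $C=A\ox_R\End_R(V)\cong B\ox_R\End_R(W)$. Then $C$ is the endomorphism ring of the right $A$-progenerator $A\ox_RV$ and of the right $B$-progenerator $B\ox_RW$. Take $M=(A\ox_RV)^{-1}\ox_C(B\ox_RW)$.
\end{proof}

Let $M$ be an invertible $A$-bimodule. The functors $-\ox_AM$ and $M\ox_A-$ are autoequivalences of the category of bimodules taking $A$ to $M$. So left and right multiplication both identify $R=\End_{A\ox A^{op}}(A)$ with $\End_{A\ox A^{op}}(M)$, and there is a unique $\phi_M\in\Aut(X)$ with
\begin{equation}\label{eq:phi}
mr=\phi_M(r)m\qquad(m\in M,\ r\in R).
\end{equation}
This formula gives $\phi_{M\ox_AN}=\phi_M\phi_N$, and $\phi_{L\ox_RM}=\phi_M$ for $L\in\Pic(X)$.

\begin{lemma}\label{lem:classify}
The automorphisms of the form $\phi_M$ are the elements of $\Aut(X)_{[A]}$. If $\phi_N=\phi_M$, then $N\cong L\ox_RM$ for a unique $L\in\Pic(X)$.
\end{lemma}

\begin{proof}
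The equality $\phi_M=\phi$ says that $M$ is $R$-central as an $(A,\phi_*A)$-bimodule, so the first claim is Lemma~\ref{lem:brauer}. If $\phi_N=\phi_M$, then $N\ox_AM^{-1}$ and its inverse are $R$-central. By~\eqref{eq:morita}, $N\ox_AM^{-1}\cong L\ox_RA$ for a unique $L\in\Pic(X)$. Now tensor with $M$ on the right.
\end{proof}

\section{The derived Picard group}\label{sect:dpic}

For each $\phi\in\Aut(X)_{[A]}$ choose an invertible bimodule $M_\phi$ inducing $\phi$, with $M_{\mathrm{id}}=A$. By Lemma~\ref{lem:classify} there are unique $\alpha(\phi,\psi)\in\Pic(X)$ such that
\[
M_\phi\ox_AM_\psi\cong\alpha(\phi,\psi)\ox_RM_{\phi\psi}.
\]
The twisted product in Theorem~\ref{thm:intro} is the set of triples $(n,L,\phi)$ with multiplication
\begin{equation}\label{eq:law}
(n,L,\phi)(n',L',\psi)=\big(n+n'\circ\phi^{-1},\ L\ox_R\phi_*L'\ox_R\alpha(\phi,\psi),\ \phi\psi\big).
\end{equation}

\begin{theorem}\label{thm:main}
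The function $\alpha$ is a $2$-cocycle, and $(n,L,\phi)\mapsto\Sigma^n(L\ox_RM_\phi)$ defines a group isomorphism
\[
\big(\GZ\times\Pic(X)\big)\rtimes_\alpha\Aut(X)_{[A]}\overset{\cong}\longrightarrow\DPic(A).
\]
The class of $\alpha$ in $H^2(\Aut(X)_{[A]},\Pic(X))$ depends only on $[A]$.
\end{theorem}

\begin{proof}
The map is bijective by Proposition~\ref{prop:shift} and Lemma~\ref{lem:classify}. The complexes $\Sigma^n(L\ox_RM_\phi)$ are bounded with projective terms over $A$, so their products need not be derived. For $U=\Sigma^nL$ and $U'=\Sigma^{n'}L'$, equation~\eqref{eq:phi} shows that moving $U'$ past $M_\phi$ is an isomorphism
\[
(U\ox_RM_\phi)\ox_A(U'\ox_RM_\psi)\cong U\ox_R\phi_*U'\ox_R(M_\phi\ox_AM_\psi).
\]
Pushforward moves supports by $\phi$, so $\phi_*U'=\Sigma^{n'\circ\phi^{-1}}\phi_*L'$. Hence the bijection carries~\eqref{eq:law} to the product of $\DPic(A)$. In particular~\eqref{eq:law} is associative, which is the cocycle identity for $\alpha$.

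Any other choice of bimodules has the form $L_\phi\ox_RM_\phi$, and multiplies $\alpha(\phi,\psi)$ by the coboundary $L_\phi\ox_R\phi_*L_\psi\ox_RL_{\phi\psi}^{-1}$. If $[A]=[B]$, let $E$ be a bimodule as in Lemma~\ref{lem:brauer}. The $B$-bimodules $E^{-1}\ox_AM_\phi\ox_AE$ then produce the same cocycle $\alpha$.
\end{proof}

\begin{corollary}\label{cor:comm}
We have $\DPic(R)\cong\big(\GZ\times\Pic(X)\big)\rtimes\Aut(X)$.
\end{corollary}

\begin{proof}
For any $\phi\in\Aut(X)$, let $M_\phi$ be $R$ with the right action $m\cdot r=\phi(r)m$. The map $m\ox m'\mapsto m\phi(m')$ is an isomorphism $M_\phi\ox_RM_\psi\cong M_{\phi\psi}$, so $\alpha$ is trivial.
\end{proof}

\end{document}
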